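\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\V{\mathcal V}
\def\p{\mathfrak p}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Rigidity on framed and highly connected manifolds]{On rigidity of complex Hirzebruch genera on framed and highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct one circle action on a $6$-manifold with trivial stable complex tangent bundle such that every complex genus rigid on it is a Krichever genus. Rigidity on $m$-connected manifolds forces the same conclusion if and only if $m\le3$. For every $m\ge 4$ we prove that a $\C$-valued genus which is rigid on $m$-connected manifolds agrees on them with a Krichever genus or a Witten genus.
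\end{abstract}

\maketitle

\section*{Introduction}

Krichever \cite{kr90} showed that his four-parameter elliptic genus is rigid for torus actions on $SU$-manifolds. Buchstaber and Panov \cite[Problem~9.7.14]{bu-pa15} asked whether other complex genera have this property. Chernykh \cite{ch24} proved that there are none with values in a $\Q$-algebra: rigidity on $S^6$ and on a certain quasitoric $SU$-manifold of dimension $10$ already characterises the Krichever genus. A closely related characterisation, by twisted projective bundles, is due to H\"ohn \cite{ho91} and Totaro \cite{to00}. Earlier converses to rigidity theorems were found by Ochanine \cite{oc87} in the oriented case and by Musin \cite{mu11} for the class of all stably complex manifolds.

One may hope to find more rigid genera by imposing a condition stronger than $c_1=0$. We consider all stronger conditions on the stable tangent bundle, and all degrees of connectivity.

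Conditions on the tangent bundle give nothing new. In Chernykh's theorem the $SU$-manifolds can be replaced by manifolds whose stable complex tangent bundle is \emph{trivial}, and one circle action on one such $6$-manifold is enough (Theorem~\ref{framed}). So rigidity implies that the genus is a Krichever genus for every tangential structure $B\to BU$, and not only for $B=BSU$. The $SU$-manifolds can also be replaced by $3$-connected ones.

On $4$-connected manifolds there is another rigid genus, the Witten genus, by a theorem of Liu \cite{li95}. Dessai \cite{de01} found further restrictions on circle actions which get stronger as the connectivity grows. Our main result, Theorem~\ref{main}, shows that nevertheless no third genus ever appears. If a $\C$-valued genus is rigid on $m$-connected manifolds, then its exponent is a Krichever or a Witten exponent times $e^{P(x)}$, where $P$ is a polynomial of degree at most $m/2$. This factor does not change the genus of an $m$-connected manifold. It suffices to assume rigidity for semifree actions on null-bordant manifolds, and under this assumption the description is an equivalence.

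Rigidity on manifolds which do not bound restricts $P$ further. We find these restrictions for $m\le5$, and for oriented genera and all $m$ (Theorem~\ref{exact}). For $m\ge6$ we do not decide which factors $e^P$ can accompany a general Krichever exponent. An example at the end shows that the answer differs from the one for $m\le5$.

The manifolds are built from their fixed point data by the method of Conner and Floyd \cite{co-fl64}, followed by surgery. To find the exponent we recover an algebraic curve from a ring of Laurent series. This idea is borrowed from the Burchnall--Chaundy--Krichever theory of commuting differential operators (see \cite{se-wi85}).

\section{Preliminaries}

We follow \cite[Chapter~9 and Appendix~E]{bu-pa15} for invariant stably complex structures and equivariant genera. Unless stated otherwise, manifolds are closed and stably complex, and $TM$ denotes the stable complex tangent bundle. We call $M$ \emph{framed} if $TM$ is trivial. The trivialisation need not be invariant under a given action.

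Let $R$ be a commutative $\Q$-algebra. A genus $\varphi\colon\varOmega^U_*\to R$ is determined by its exponent $f(x)=x+\ldots\in R[[x]]$. We put
$$
h(x)=\frac1{f(x)},\qquad Q(x)=Q_\varphi(x)=xh(x)=\exp\sum_{j\ge1}\beta_jx^j .
$$
Let $s_j$ be the $j$th power sum of the Chern roots. If a torus $T$ acts on $M$, the equivariant genus is the integral in Borel cohomology
\begin{equation}\label{eqgenus}
\varphi^T(M)=\int_M\exp\sum_{j\ge1}\beta_js_j(TM)\in H^{**}(BT;R).
\end{equation}
The genus is \emph{rigid} on $M$ if this series equals its constant term $\varphi(M)$. This can be tested on the circles in $T$. Rigidity on a class of manifolds means rigidity for all torus actions on them.

For an $S^1$-manifold $U$ let $\pi\colon U_{S^1}\to\C P^\infty$ be the Borel construction. (Throughout, $\C P^\infty$ may be replaced by a projective space of large dimension.) Let $L$ be the line bundle over $\C P^\infty$ given by the standard character $\chi$, and let $x=c_1(L)$. If $U$ is compact and $\partial U$ has no fixed points, we set
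$$
\int_U\alpha=\sum_F\int_F\frac{\alpha|_F}{\prod_i(w_ix+y_i)},\qquad \alpha\in H^*(U_{S^1};\Q).
$$
Here $F$ runs over the fixed components, oriented by their stably complex structures, and $w_i$, $y_i$ are the weights and Chern roots of the normal bundle. For closed $U$ this is the usual integral, by the localisation theorem. If the action on $\partial U$ is free and $\deg\alpha=\dim U-2$, then Kalkman's formula \cite{ka95} states that
\begin{equation}\label{kalkman}
\int_{\partial U/S^1}\alpha=\pm\Res_{x=0}\int_U\alpha .
\end{equation}

Let $\theta$ be a stable complex bundle over a simply connected CW complex $B$ of finite type. We use two standard facts about compact manifolds $W$ equipped with a map $g\colon W\to B$ and an isomorphism $TW\cong g^*\theta$. First, the map $W\mapsto g_*[W]$ identifies the rational bordism groups of such closed manifolds with $H_*(B;\Q)$ (see \cite{st68}). Second, if $\dim W\ge2k$, then $g$ can be made $k$-connected by surgeries in the interior of $W$ (see \cite[Chapter~1]{wa70}).

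Let $\Gamma\subset\C$ be a discrete subgroup of rank $2$, $1$ or $0$. Its Weierstrass functions are
$$
\sigma(x)=x\prod_{\gamma\in\Gamma\setminus0}\Bigl(1-\frac x\gamma\Bigr)e^{x/\gamma+x^2/2\gamma^2},\qquad \wp=-(\log\sigma)'',
$$
and $\wp'^2=4\wp^3-g_2\wp-g_3$. In rank $1$ we have $\sigma(x)=e^{\kappa^2x^2/6}\sin(\kappa x)/\kappa$ for some $\kappa\ne0$, and in rank $0$ we have $\sigma(x)=x$. The quotient $\C/\Gamma$ is a smooth projective curve with, respectively, $0$, $2$ or $1$ \emph{points at infinity} removed. The function $\wp$ is regular at these points. A genus with exponent $\sigma$ is called a \emph{Witten genus}.

Krichever's exponent is
\begin{equation}\label{kr}
f(x)=e^{\alpha x}\,\frac{\sigma(x)\sigma(z)}{\sigma(z-x)},\qquad z\notin\Gamma .
\end{equation}
For it $(\log Q)''=\wp(x)-x^{-2}-\wp(z-x)$. Hence
$$
\beta_2=-\tfrac12\wp(z),\qquad \beta_3=\tfrac16\wp'(z),\qquad \beta_4=\tfrac1{40}g_2-\tfrac14\wp(z)^2,
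$$
and $\beta_j=K_j(\beta_2,\beta_3,\beta_4)$ for $j\ge5$, where the $K_j$ are universal rational polynomials. A \emph{Krichever genus} over $R$ is a genus satisfying these relations for all $j\ge5$. Its parameters $\beta_1,\ldots,\beta_4\in R$ are arbitrary.

The Krichever exponents with $\beta_3=0$ are the series $e^{\alpha x}\sn(x)$, where $(\sn')^2=1-2\delta\sn^2+\varepsilon\sn^4$. If $\varepsilon=0$, then $\sn(x)=\sin(\kappa x)/\kappa$ with $\kappa^2=2\delta$, to be read as $x$ when $\kappa=0$.

\begin{theorem}[\cite{kr90}]\label{krig}
Krichever genera are rigid on all manifolds with $c_1=0$.
\end{theorem}

\begin{theorem}[{\cite[\S3.4]{li95}}]\label{liu}
Let $S^1$ act nontrivially on a connected spin manifold $M$ whose equivariant first Pontryagin class is an integer multiple of $x^2$. Then the equivariant Witten genus of $M$ vanishes.
\end{theorem}

The coefficients of $\sigma$ are polynomials in $g_2$ and $g_3$, so Theorem~\ref{liu} holds for $\Gamma$ of any rank. It implies that Witten genera are rigid on $4$-connected manifolds.

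Finally, the almost complex sphere $S^6=G_2/SU(3)$ has a circle action with two fixed points and weights $\pm(1,1,-2)$. For this action
\begin{equation}\label{s6}
s_1=0,\qquad s_2=6x^2,\qquad \int_{S^6}s_3=6,\qquad \int_{S^6}s_5=30x^2 .
\end{equation}

\section{Main results}

\begin{theorem}\label{framed}
There are a connected framed $6$-manifold $M_6$ and a $3$-connected $10$-manifold $M_{10}$, each with a circle action with isolated fixed points, such that for every genus $\varphi$ with values in a $\Q$-algebra the following are equivalent:
\begin{enumerate}
\item $\varphi$ is a Krichever genus;
\item $\varphi$ is rigid for the action on $M_6$;
\item $\varphi$ is rigid for the circle actions on $S^6$ and $M_{10}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Let $m\ge2$, and let $\varphi\colon\varOmega^U_*\to\C$ be a genus with exponent $f$. The following are equivalent:
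\begin{enumerate}
\item $\varphi$ is rigid on null-bordant $m$-connected manifolds;
\item $\varphi$ is rigid for all semifree circle actions on such manifolds;
\item $f=e^{P}f_0$, where $P\in x\C[x]$ has degree at most $m/2$, and $f_0$ is the exponent of a Krichever genus or, if $m\ge4$, of a Witten genus.
\end{enumerate}
In this case $\varphi$ agrees with the genus of $f_0$ on every $m$-connected manifold.
\end{theorem}

\begin{theorem}\label{exact}
In the setting of Theorem~\ref{main}, assume that $m\le5$ or that $f$ is odd. Then $\varphi$ is rigid on all $m$-connected manifolds if and only if either $\varphi$ is a Krichever genus, or $m\ge4$ and $f=e^P\sigma$ with $\deg P\le m/2$.
\end{theorem}

A trivial bundle lifts to every nonempty space over $BU$. Oriented genera correspond to odd exponents, and the genus with exponent $\sn$ is rigid on spin manifolds \cite{bo-ta89}. So Theorems~\ref{liu}, \ref{framed} and~\ref{exact} give the following.

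\begin{corollary}
\textup{(a)} Let $B\to BU$ be any map with $B\ne\varnothing$. If a genus with values in a $\Q$-algebra is rigid on the manifolds whose stable tangent bundle lifts to $B$, then it is a Krichever genus.

\textup{(b)} Let $m\ge 2$. A genus $\varOmega^{SO}_*\to\C$ is rigid on all $m$-connected oriented manifolds if and only if either $f=\sn$, or $m\ge4$ and $f=e^P\sigma$ with $P$ even of degree at most $m/2$.
\end{corollary}

All our manifolds come from the next lemma. Let $Z$ be a simply connected CW complex of finite type and let $\theta$ be a stable complex bundle over $Z\times\C P^\infty$. A \emph{$\theta$-structure} on an $S^1$-manifold $U$ is a map $g\colon U_{S^1}\to Z$ together with a stable isomorphism $(TU)_{S^1}\cong(g,\pi)^*\theta$.

\begin{lemma}\label{closing}
Let $U$ be a compact $2n$-dimensional $S^1$-manifold with a $\theta$-structure and with free action on $\partial U$. Suppose that $Z$ and the pair $(U,\partial U)$ are $m$-connected, where $0\le m\le n-2$. Suppose also that $\int_Ug^*\alpha$ has no pole at $x=0$ for every $\alpha\in H^*(Z;\Q)$. Then for some $k\ge1$ there is a closed $m$-connected $S^1$-manifold $M$ with a $\theta$-structure which contains $k$ disjoint copies of $U$ and has free action outside them.
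\end{lemma}

\begin{proof}
The manifold $Y=\partial U/S^1\simeq(\partial U)_{S^1}$ maps to $Z\times\C P^\infty$, and its stable tangent bundle is induced from $\theta$. By \eqref{kalkman}, all the numbers $\int_Yx^ig^*\alpha$ with $i\ge0$ vanish. So a multiple $kY$ bounds a manifold $W$ over which the map and the bundle isomorphism extend. Since $\dim W=2n-1\ge2(m+1)$, we may assume that $W\to Z\times\C P^\infty$ is $(m+1)$-connected.

Let $E\to W$ be the circle bundle of $L$. It is a free $S^1$-manifold with $E_{S^1}\simeq W$, and its tangent bundle is the pullback of $TW\oplus\R$. Hence $E$ has an invariant stably complex structure and a $\theta$-structure which extend those of $\partial E=k\,\partial U$. Gluing gives $M=kU\cup E$. The map $E\to Z\times S^\infty$ is $(m+1)$-connected, so $E$ is $m$-connected. The pair $(M,E)$ is $m$-connected as well, and therefore so is $M$.
\end{proof}

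\begin{proof}[Proof of Theorem~\ref{framed}]
1) Let $S^1$ act on the homogeneous coordinates of $\C P^3$ with weights $5,2,1,0$. In the standard splitting $T\C P^3\oplus\C=L_1\oplus\dots\oplus L_4$ replace $L_3$ and $L_4$ by their conjugates. The resulting $SU$-manifold $\Pi$ is one of H\"ohn's twisted projective spaces \cite{ho91}. Its four fixed points have weights
$$
(-3,4,5),\qquad(3,1,2),\qquad(4,1,1),\qquad(5,2,-1)
$$
and signs $+,+,-,-$. So $s_1=6x$, and $\int_\Pi s_j=a_jx^{j-3}$, where
$$
60a_j=5^{j+1}-4^{j+2}+\bigl(10-(-1)^j\bigr)3^j+2^{j+4}-20+6(-1)^j .
$$
This gives $a_1=\dots=a_4=0$ and $a_5=40$. For $j\ge6$ we have $5^{j+1}>4^{j+2}$, so $a_j>0$. Moreover,
$$
60\int_\Pi s_2^2=(-50^2+10\cdot14^2-15\cdot18^2+6\cdot30^2)\,x=0 .
$$
Thus every polynomial in the equivariant Chern classes of $\Pi$ of complex degree at most $4$ has zero integral. Hence all equivariant Chern numbers of $\Pi$ are divisible by $x^2$.

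\smallskip
2) Suppose that $\varphi$ is not a Krichever genus, and let $j\ge5$ be the least index with $\beta_j\ne K_j$. By \eqref{eqgenus}, the coefficient of $x^{j-3}$ in $\varphi^{S^1}(\Pi)$ is $a_j\beta_j$ plus a polynomial in $\beta_1,\dots,\beta_{j-1}$. It vanishes for the Krichever genus with the same $\beta_1,\dots,\beta_4$. So it equals $a_j(\beta_j-K_j)$, and
\begin{equation}\label{lead}
\varphi^{S^1}(\Pi)=a_j(\beta_j-K_j)x^{j-3}+O(x^{j-2}).
\end{equation}
In particular $\varphi$ is not rigid on $\Pi$. If $j=5$, the same argument and \eqref{s6} show that $\varphi$ is not rigid on $S^6$.

\smallskip
3) We construct $M_6$. No three of the numbers $5,2,1,0$ are congruent modulo a prime, so the action on $\Pi$ is free outside the six coordinate lines. Their union is a $2$-complex and $c_1(\Pi)=0$, so $T\Pi$ is nonequivariantly trivial near it. Choose a compact connected invariant neighbourhood $U\ne\Pi$ of the union, with smooth boundary, on which $T\Pi$ is trivial.

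The Gysin sequence
$$
K_{S^1}(U)\xrightarrow{\ \chi-1\ }K_{S^1}(U)\longrightarrow K(U)
$$
shows that the reduced class of $TU$ equals $(\chi-1)\eta$ for some $\eta\in K_{S^1}(U)$. At a fixed point $\ch\eta=(e^x-1)^{-1}\sum_{i\ge1}s_i/i!$. Therefore $\eta$ has rank $6$, and at the fixed points
$$
\ch_1\eta=\frac{s_2}{2x}-3x,\qquad \ch_2\eta=\frac{s_3}{6x}-\frac{s_2}4+\frac{x^2}2 .
$$
By 1), the integrals of $1$, $\ch_1\eta$, $(\ch_1\eta)^2$ and $\ch_2\eta$ over $U$ vanish. Integrals of classes of higher degree have no poles for dimensional reasons.

Apply Lemma~\ref{closing} with $m=0$, $Z=BU$ and $\theta=(L-1)\otimes(\gamma+6)$, where $\gamma$ is the universal bundle of virtual rank $0$ and $g$ classifies $\eta-6$. We get a connected manifold $M_6$. It is framed, because $\theta$ is trivial over $BU\times\mathrm{pt}$. Since $\varphi^{S^1}(M_6)=k\varphi^{S^1}(\Pi)$, step 2) proves $(2)\Rightarrow(1)$.

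\smallskip
4) We construct $M_{10}$. Take $U=\Pi\times D^4$, with the scalar action on $D^4\subset\C^2$. Its equivariant first Chern class is $8x$, so it has a $\theta$-structure for $Z=BSU$ and $\theta=\gamma+8L$. Each integral $\int_Ug^*\alpha$ is $x^{-2}$ times a $\Q[x]$-linear combination of equivariant Chern numbers of $\Pi$, so it has no pole. Lemma~\ref{closing} with $m=3$ gives a manifold $M_{10}$ with
$$
\varphi^{S^1}(M_{10})=k\,h(x)^2\varphi^{S^1}(\Pi).
$$
By \eqref{lead} this is not constant if $j\ge6$. The case $j=5$ is excluded by $S^6$. So $(3)\Rightarrow(1)$. The converse implications follow from Theorem~\ref{krig}.
\end{proof}

From now on $\varphi$ takes values in $\C$, and $r=\lfloor m/2\rfloor\ge1$. For $p\ge r$ consider the following quotient of the ring of symmetric polynomials in $y_1,\dots,y_p$:
$$
H_p=\Q[c_1,\dots,c_p]/(c_1,\dots,c_{r-1})=\Q[s_r,\dots,s_p].
$$
By a \emph{coefficient} of a symmetric power series in the $y_i$ we mean the value on it of a linear functional on one homogeneous component of $H_p$. Functions of $x+y_i$ are always expanded in powers of $y_i$. Define
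$$
V_p=\text{the $\C$-span of the coefficients of }\prod_{i=1}^ph(x+y_i),\qquad V_p\subset\C((x)).
$$
Splitting the variables into two groups, or setting one of them to zero, gives
\begin{equation}\label{mult}
V_pV_q\subset V_{p+q},\qquad hV_p\subset V_{p+1}.
\end{equation}

We also need a universal version. Let $\Lambda=\Q[b_{r+1},b_{r+2},\dots]$ and $\mathcal Q(x)=\exp\sum_{j>r}b_jx^j$. Let $\V_p\subset\Lambda((x))$ be the $\Lambda$-span of the coefficients of
$$
G_p(x;y)=\prod_{i=1}^p\frac{\mathcal Q(x+y_i)}{(x+y_i)\,\mathcal Q(x)\,\mathcal Q(y_i)} .
$$
Put $\V_0=\Lambda$, and let $\V_{p,q}$ be spanned by the products $v(x)\tilde v(-x)$ with $v\in\V_p$ and $\tilde v\in\V_q$. These modules are generated by homogeneous series for the grading $\deg b_j=j$, $\deg x=-1$.

Write $v_\varphi$ for the specialisation of $v$ at $b_j=\beta_j$. For $j\le r$ the sum $\sum_i\bigl((x+y_i)^j-x^j-y_i^j\bigr)$ vanishes in $H_p[x]$. So $G_p$ specialises to $Q(x)^{-p}\prod_ih(x+y_i)/Q(y_i)$. The factor $\prod_i Q(y_i)$ is invertible and independent of $x$. Hence
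\begin{equation}\label{spec}
\text{the specialisations of the elements of $\V_p$ span $Q(x)^{-p}V_p$.}
\end{equation}

Every monomial in $c_r,\dots,c_p$ occurs in the expansion of $\prod_i(x+y_i)^{-1}=(x^p+c_rx^{p-r}+\dots+c_p)^{-1}$. If $p\ge2r$, there are such monomials in every degree $\ge r$. Applying a suitable functional of degree $k-p$, we find that for $p\ge2r$ and $k\ge p+r$
\begin{equation}\label{monic}
\text{both $V_p$ and $\V_p$ contain a series $x^{-k}+O(x^{-k+1})$.}
\end{equation}

\begin{lemma}\label{realise}
Let $p\ge2r+3$ and $q\in\{0,p\}$. Let $v\in\V_{p,q}$ be a nonzero homogeneous series without a pole. Then there are an integer $k\ge1$ and a $(2r+1)$-connected manifold $M$ with a semifree circle action such that
$$
\psi^{S^1}(M)=k\,Q_\psi(x)^p\,Q_\psi(-x)^q\,v_\psi(x)
$$
for every genus $\psi$. In particular, $M$ is null-bordant if $v(0)=0$.
\end{lemma}

\begin{proof}
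Let $Z$ be the $(2r+1)$-connected cover of $BU$, with universal bundle $\gamma$. Let $B_p$ be the $(2r-1)$-connected cover of $BU(p)$, and let $B_0$ be a point. Then $H^*(Z;\Q)=\Q[s_j(\gamma):j>r]$ and $H^*(B_p;\Q)=H_p$. Let $N_+$, $N_-$ be the universal bundles over $B_p$, $B_q$, with Chern roots $y$, $y'$. The map
$$
a\longmapsto\Bigl\langle \exp\Bigl(\sum_{j>r}b_js_j(\gamma)\Bigr)\,G_p(x;y)\,G_q(-x;y'),\ a\Bigr\rangle
$$
sends $H_{2d}(Z\times B_p\times B_q;\Q)$ onto the part of $\V_{p,q}$ of degree $d+p+q$. After multiplying $v$ by a positive integer, we may therefore assume that it comes from a closed manifold $F\to Z\times B_p\times B_q$ with $TF\cong\gamma-N_+-N_-$ stably.

Let $U$ be the disc bundle of $N_+\oplus N_-$ over $F$, with weight $\pm1$ on $N_\pm$. On $U_{S^1}\simeq F\times\C P^\infty$ we have, stably,
$$
TU=\tau+pL+qL^{-1},\qquad \tau=\gamma+(N_+-p)(L-1)+(N_--q)(L^{-1}-1).
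$$
In the skeleton filtration of $K$-theory the reduced classes of $N_\pm$ have filtration $2r$, and $L^{\pm1}-1$ has filtration $2$. The filtration is multiplicative, so $\tau$ is trivial on the $(2r+1)$-skeleton and lifts to $Z$. This is a $\theta$-structure on $U$ for $\theta=\gamma+pL+qL^{-1}$.

By construction $\int_U\exp\sum_{j>r}b_js_j(\tau)=v$. As $v$ has no pole and the $b_j$ are independent, no characteristic class of $\tau$ has an integral with a pole. The pair $(U,\partial U)$ is $(2p-1)$-connected, and $\dim U\ge2p\ge2(2r+3)$. So Lemma~\ref{closing} gives $M$. The formula for $\psi^{S^1}(M)$ follows from \eqref{eqgenus}, since $s_j(\tau)=0$ for $j\le r$. If $v(0)=0$, all genera vanish on $M$, and so do all its Chern numbers.
\end{proof}

The next lemma passes from a cancellation of poles for one genus to a cancellation for all genera.

\begin{lemma}\label{lift}
Let $t=x$ or $t=x^2$, and let $e\ge0$. Let $\V\subset\Lambda((t))$ be a submodule generated by homogeneous series which contains a series $t^{-k}+O(t^{-k+1})$ for every large $k$. Suppose that the $\C$-span of its specialisations at $\varphi$ contains series of every order $\le e$ in $t$. Then there is a homogeneous $v\in\V\cap t^e\Lambda[[t]]$ such that $v_\varphi$ has order exactly $e$.
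\end{lemma}

\begin{proof}
Let the series $t^{-k}+\ldots$ exist for all $k>d$, where $d\ge1$. For $-d\le i\le e$ choose $v_i=\sum_jv_{i,j}t^j\in\V\otimes\C$ which specialises to $t^i+O(t^{e+1})$. Remove the terms with $j<-d$ one at a time, by subtracting multiples of the series $t^{j}+\ldots$ The multipliers specialise to zero, so $(v_i)_\varphi$ does not change.

Now take the determinant of the square matrix with rows
$$
(v_{i,-d},\ \dots,\ v_{i,e-1},\ v_i),\qquad -d\le i\le e .
$$
It belongs to $\V\otimes\C$, has no terms $t^j$ with $j<e$, and specialises to $(v_e)_\varphi$. Expand it in a $\Q$-basis of $\C$ and split it into homogeneous parts. All these parts lie in $\V\cap t^e\Lambda[[t]]$, and at least one has a specialisation of order $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (3). Write $P=\sum_jp_jx^j$, and let $\varphi_0$ be the genus of $f_0$. If $M$ is $m$-connected, the equivariant classes $s_j(TM)$ with $j\le r$ come from $H^*(BT)$. By \eqref{eqgenus} and Theorems~\ref{krig} and~\ref{liu},
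\begin{equation}\label{factor}
\varphi^T(M)=e^{-\sum p_js_j}\,\varphi_0^T(M)=e^{-\sum p_js_j}\,\varphi_0(M).
\end{equation}
This proves (1) and the last assertion of the theorem. Clearly (1) implies (2). Assume (2).

\smallskip
1) \emph{No nonzero element of any $V_p$ has positive order in $x$.}

Suppose that $w\in V_p$ is such an element, and let $q=2r+3$. By \eqref{mult} we have $w^kV_q\subset V_{kp+q}$. By \eqref{monic}, for large $k$ this space contains series of every order $\le1$. In view of \eqref{spec} and \eqref{monic}, Lemma~\ref{lift} applies to $\V_{kp+q}$ with $t=x$ and $e=1$. Lemma~\ref{realise} then gives a semifree action on a null-bordant $m$-connected manifold $M$ with $\varphi^{S^1}(M)\ne0$. This contradicts (2).

\smallskip
2) \emph{Construction of a curve.}

Put $u_j=(\log h)^{(j)}$, $u=u_r$ and $A_p=h^{-p}V_p$. The series $u_j$ has the same polar part as $-(\log x)^{(j)}$, so it has order $-j$. The space $A_p$ is spanned by the coefficients of
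\begin{equation}\label{ap}
\exp\sum_{j\ge r}u_j(x)\frac{s_j(y)}{j!} .
\end{equation}
So $1,u_r,\dots,u_p\in A_p\subset\C[u_r,u_{r+1},\dots]$. We also have $A_pA_q\subset A_{p+q}$ and $A_p\subset A_{p+1}$. By 1), nonzero elements of $A_p$ have order at most $p$.

Nonzero linear combinations of the monomials $u^i(u')^j$ with $i+j\le k$ have orders between $-k(r+1)$ and $k(r+1)$. So these monomials span a space of dimension at most $2k(r+1)+1$. Their number grows quadratically in $k$, and hence $u$ and $u'$ are algebraically dependent. Thus $\mathcal K=\C(u,u')$ is the function field of a smooth projective curve $C$. Differentiating the minimal polynomial of $u'$ over $\C(u)$ shows that $\mathcal K$ is closed under $d/dx$. So it contains all the $A_p$. Since $u/u'$ has order $1$, the order in $x$ is the order at a point $o\in C$.

\smallskip
3) \emph{For $p\ge r+1$, a function $a\in A_p$ has at most $p$ poles on $C\setminus o$, counted with multiplicity.}

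Let $\Sigma\subset A_p$ be spanned by $1,u,u',a$, and let $D$ be the maximum of the polar divisors of these functions. The system $\Sigma$ maps $C$ birationally onto a curve of degree $\deg D$. The Hilbert polynomial of that curve gives $\dim\Sigma^k=k\deg D+O(1)$, where $\Sigma^k$ is the span of $k$-fold products. Let $D(o)$ be the multiplicity of $o$ in $D$. Nonzero elements of $\Sigma^k\subset A_{kp}$ have orders at $o$ between $-kD(o)$ and $kp$. Hence $\deg D\le D(o)+p$, as required.

\smallskip
4) \emph{The series $u$ is a $\Gamma$-periodic meromorphic function on $\C$, and $C$ is the compactification of $\C/\Gamma$, for some discrete group $\Gamma$.}

Consider the rational form $\omega=du/u'$ on $C$. It satisfies $da=a'\omega$ for all $a\in\mathcal K$, and it has order $0$ at $o$. Suppose that it has a zero of order $k\ge1$ at a point $\p$. Choose a local coordinate $t$ at $\p$ with $\omega=d(t^{k+1})$. Then $d/dx$ sends $t^i$ to $\frac i{k+1}t^{i-k-1}$.

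The expansion of $u$ at $\p$ contains a term $t^i$ with $i$ not divisible by $k+1$. Otherwise $u$, $u'$, and hence all elements of $\mathcal K$, would be series in $t^{k+1}$, which is impossible. So $u_p$ has a pole at $\p$ of order at least $(k+1)(p-r)-i$. For large $p$ this exceeds $p$, contrary to 3).

Thus $\omega$ has no zeros. Either $C$ has genus $1$ and $\omega$ is holomorphic, or $C$ is rational and $\omega$ has two simple poles or one double pole. In each case $\int_o\omega$ identifies the complement of the poles of $\omega$ with $\C/\Gamma$. The formal variable $x$ is the standard coordinate on $\C$, since both vanish at $o$ and have differential $\omega$.

\smallskip
5) \emph{The function $u$ is regular at the points at infinity.}

Let $\zeta$ be a primitive $p$th root of unity. The substitution $y_i=\zeta^iy$ kills $c_1,\dots,c_{p-1}$. By \eqref{ap}, the coefficients of the powers of $y$ in
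$$
\Psi_p(x,y)=\exp\Bigl(p\sum_{k\ge1}u_{pk}(x)\frac{y^{pk}}{(pk)!}\Bigr)
$$
therefore lie in $A_p$. Suppose that $u$ has a pole of order $e>0$ at a point at infinity. The vector field $d/dx$ vanishes there, so all the $u_j$ with $j\ge r$ have poles of order at most $e$. The coefficient of $y^{rk}$ in $\Psi_r$ is a nonzero multiple of $u^k$ plus a polynomial of degree less than $k$ in the $u_j$. So it has a pole of order $ke$. It lies in $A_r\subset A_{r+1}$, and for large $k$ this contradicts 3).

\smallskip
6) \emph{Modulo $\Gamma$, the function $u$ has at most one pole $z\notin\Gamma$. Its polar part there is $(\log(x-z))^{(r)}$.}

Let $z\notin\Gamma$ be a pole, and put $p=r+1$. Choose $\rho>0$ so that $u(z+t)$ is holomorphic for $0<|t|\le2\rho$. Consider
$$
\Theta(t,y)=t^p\,\Psi_p(z+t,y)=\sum_{k\ge0}\Theta_k(t)y^k .
$$
By 3), each $\Theta_k$ is holomorphic for $|t|\le\rho$. We have $\log\Psi_p=\sum_i\bigl(\ell(x+\zeta^iy)-\ell(x)\bigr)$, where $\ell$ is any local $r$-fold primitive of $u$. So the series converges for $|y|<|t|\le\rho$, and it is bounded for $|t|=\rho$, $|y|\le\rho/2$. Cauchy's estimates and the maximum principle give $|\Theta_k(t)|\le\mathrm{const}\cdot(2/\rho)^k$ on the whole disc $|t|\le\rho$. Hence $\Theta$ is holomorphic for $|t|<\rho$, $|y|<\rho/2$.

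Fix $y$ with $0<|y|<\rho/2$. The identity
$$
\partial_t^r\log\Theta=p\,\partial_t^r\log t-p\,u(z+t)+\sum_{i=1}^pu(z+t+\zeta^iy)
$$
holds for $|y|<|t|<\rho$. Both sides are meromorphic for $|t|<\rho$, so it holds there. Comparing the two sides at $t=-y$, we see that the polar part of $u$ at $z$ is $\mu(\log(x-z))^{(r)}$, where $\mu$ is the order of vanishing of $\Theta(\cdot,y)$ at $-y$. So $\mu$ is a positive integer. Comparing them at $t=0$, we see that $\Theta(\cdot,y)$ has order $p(1-\mu)$ there. This order is nonnegative, so $\mu=1$.

In particular $u'\in A_{r+1}$ has a pole of order $r+1$ at $z$. By 3), there is at most one such point on $C$.

\smallskip
7) \emph{End of the proof.}

Put $f_0=\sigma(x)\sigma(z)/\sigma(z-x)$ if the pole $z$ exists, and $f_0=\sigma$ otherwise. Suppose that $z$ exists or that $r\ge2$. Then $(\log f_0)^{(r)}$ is a rational function on $C$ which is regular at infinity. By 5) and 6), the function $u+(\log f_0)^{(r)}$ has no poles on $C$, so it is constant. Hence $f=e^Pf_0$ with $\deg P\le r$.

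In the remaining case $r=1$, and the only pole of $u$ on $C$ is the simple pole at $o$. Then $C$ is rational, and $u=-\alpha-\kappa\cot\kappa x$ or $u=-\alpha-1/x$. So $f=e^{\alpha x}\sn(x)$ with $\varepsilon=0$, which is a Krichever exponent.
\end{proof}

For Theorem~\ref{exact} we need highly connected $S^1$-manifolds with nonzero elliptic genus. They are supplied by the following computation.

\begin{lemma}\label{sn}
Let $r\ge2$, let $f=\sn$ with $\varepsilon\ne0$, and put $X=h^2$. Then $\C[X]\subset V_p$ for arbitrarily large even $p$.
\end{lemma}

\begin{proof}
We have $(X')^2=4X(X^2-2\delta X+\varepsilon)$. So $X=\wp(x)-\wp(z)$ for a group $\Gamma$ of rank $2$ or $1$ and a point $z$ of order two in $\C/\Gamma$. Moreover,
$$
u_2=X-\varepsilon/X=\wp(x)-\wp(x-z).
$$
For $j\ge2$ we have $u_j(-x)=(-1)^ju_j(x)$. The group of periods of $u_j$ is exactly $\Gamma$, because its polar parts at $0$ and $z$ are opposite.

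Let $p\ge2r$ be even. The elements of $V_p$ are $\Gamma$-periodic, are regular at infinity, and have poles only in $\Gamma$. So the even ones form a subspace $V_p^+\subset\C[X]$. The space $V_p$ is stable under $x\mapsto-x$. By \eqref{monic}, $V_p^+$ therefore contains polynomials of every large degree.

Consider the functions $u_j$ with $j\ge r$ even and $u_iu_j$ with $i,j\ge r$ odd. They are Laurent polynomials in $X$. We claim that they separate points and tangent vectors of the punctured line $X\ne0$.

If they all agree at $x_1$ and $x_2$, then for one choice of sign $u_j(x_1)=u_j(\pm x_2)$ for all $j\ge r$. So $x_1\mp x_2$ is a period, and $X(x_1)=X(x_2)$. Next let $X(x_0)\ne0,\infty$. If $2x_0\notin\Gamma$, then $u_j'(x_0)\ne0$ for some even $j\ge r$, since otherwise these $u_j$ would be even about $x_0$ and would have period $2x_0$. If $2x_0\in\Gamma$, then $X-X(x_0)$ has a double zero at $x_0$, and $u_j''(x_0)\ne0$ for some even $j\ge r$, since these $u_j$ are even about $x_0$ and nonconstant. In both cases $du_j/dX\ne0$.

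In rank $1$ there remains the point $X=\delta$, which comes from infinity. Here $\varepsilon=\delta^2$, so $u_2$ has a simple zero. A local coordinate at this point is an exponential $e^{cx}$, so all the $u_j$ with $j\ge2$ have simple zeros there. They cannot all vanish for $j\ge r$ at a finite point $x_0$. This proves the claim.

By the Noetherian property, finitely many of these functions $\phi_1,\dots,\phi_n$ already separate points and tangent vectors. For large even $p$ the space $V_p^+$ contains
$$
h^p,\quad h^p\phi_1,\ \dots,\ h^p\phi_n,\quad h^pu_p,\quad h^pu_{p-2}.
$$
The last two polynomials have orders $0$ and $1$ at $X=0$. Choose $d$ such that $d-1$ exceeds the degrees in this list and $V_p^+$ contains polynomials of all degrees $\ge d-1$. Add two of them, of degrees $d-1$ and $d$, to the list. Its span $\Sigma$ then defines a closed embedding of the projective $X$-line of degree $d$. So for large $k$ the space $\Sigma^k$ consists of all polynomials of degree at most $kd$. By \eqref{mult}, $V_{kp}^+$ contains $\Sigma^k$ and polynomials of all higher degrees. Hence $V_{kp}^+=\C[X]$.
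\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The listed genera are rigid by Theorems~\ref{krig} and~\ref{liu} and formula \eqref{factor}. Conversely, let $\varphi$ be rigid. For $m\le3$ it is a Krichever genus by Theorem~\ref{main}. Let $m\ge4$. By step 7) above, we only have to consider $f=e^Pf_0$ with $f_0$ of the form \eqref{kr}.

If $m\le5$, we may absorb the linear term of $P$ in $f_0$ and take $P=bx^2$. By \eqref{s6} and \eqref{factor}, $\varphi^{S^1}(S^6)=e^{-6bx^2}\wp'(z)$. So either $b=0$ and we are done, or $\wp'(z)=0$. If $f$ is odd, its set of poles $z+\Gamma$ is symmetric, and again $\wp'(z)=0$. In both cases, after changing the linear term of $P$, we have $f=e^P\sn$, where the odd part of $P$ is linear. If $\varepsilon=0$, then $f$ is of the second listed type.

Let $\varepsilon\ne0$, and let $\varphi_0$ be the genus of $\sn$. Take $p\ge2r+3$ from Lemma~\ref{sn}. The module $\V_{p,p}$ is stable under $x\mapsto-x$; let $\V$ be its even part. By \eqref{monic} it contains a series $x^{-2k}+\ldots$ for every large $k$. By \eqref{spec}, the span of its specialisations at $\varphi_0$ contains $Q_{\varphi_0}^{-2p}\,\C[X]$, and hence series of every even order $\le0$.

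Lemma~\ref{lift} with $t=x^2$ and $e=0$, followed by Lemma~\ref{realise}, gives an $m$-connected $S^1$-manifold $M$ with
$$
\varphi_0(M)\ne0,\qquad \varphi^{S^1}(M)=e^{-p(P(x)+P(-x))}\varphi_0(M).
$$
Rigidity forces the even part of $P$ to vanish. So $f=e^{\alpha x}\sn(x)$.
\end{proof}

\begin{remark}
For $m\ge6$ the parity assumption in Theorem~\ref{exact} cannot be dropped. Take $f=e^{x^3}x/(1+x)$. This function has a pole, so it is not of the form $e^P\sigma$. Its logarithmic derivative has a pole at infinity, so by step 5) with $r=1$ it is not a Krichever exponent. We check that it is rigid on $6$-connected manifolds.

For a fixed component $F$ let $c[F]$ be its top Chern number and $n_w(F)$ the multiplicity of the weight $w$. For any $S^1$-manifold $M$, the integral
$$
\int_Mc(TM)=\sum_F\int_Fc(TF)\prod_i\Bigl(1+\frac1{w_ix+y_i}\Bigr)
$$
is both a power series in $x$ and a polynomial in $x^{-1}$. So it equals $\sum_Fc[F]$, and $\sum_Fc[F]\sum_i1/w_i=0$. Put $\nu_w=\sum_Fc[F]\bigl(n_w(F)-n_{-w}(F)\bigr)$. The last identity, applied to $M^{\Z/k}$, gives $\sum_{l\ge1}\nu_{kl}/l=0$ for all $k\ge1$. By descending induction all $\nu_w$ vanish (compare Hattori \cite{ha85}). If $M$ is $6$-connected, then $s_3=\lambda x^3$ for a constant $\lambda$, and $\lambda\sum_Fc[F]=\sum_{w>0}w^3\nu_w=0$. Hence $\varphi^{S^1}(M)=e^{-\lambda x^3}\sum_Fc[F]$ is constant.
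\end{remark}

\end{document}
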